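\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\title{Long optimal locally recoverable codes from lifts of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2018, Xing and Yuan stated four lower bounds on the length of $q$-ary optimal locally recoverable codes of distance $d\ge7$. They reduced these bounds to the existence of dense hypergraphs without short cycles, and took three of the four hypergraphs from other sources. One of them, needed for $d=9,10$, later turned out to rest on an unproved claim.

\smallskip
This paper gives a short, self-contained proof of all four bounds. The three borrowed hypergraphs are obtained from a single lifting operation, with labels chosen either at random or on a sphere. No nibble, random process or theorem on independent sets is used. The case $d=9,10$ is proved for every admissible locality, by constructing hypergraphs of girth at least five with $q$ vertices and $q^{3/2-o(1)}$ edges in every uniformity.
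\end{abstract}

\section{Introduction}
In distributed storage one wants to repair a lost symbol by reading only a few others. A code in which $r$ other symbols always suffice is called a locally recoverable code (LRC) with locality $r$. Gopalan, Huang, Simitci and Yekhanin \cite{GHSY} proved that the length $n$, dimension $k$ and minimum distance $d$ of a linear LRC satisfy the Singleton-type bound
\begin{equation}\label{eq:singleton}
d\le n-k-\left\lceil\frac kr\right\rceil+2 .
\end{equation}
We are interested in how long a code over $\F_q$ can be if it is optimal with respect to this bound.

\subsection{Known results}
The optimal LRCs of Tamo and Barg \cite{TB} have length at most $q$. For small distance much longer codes exist. The length is unbounded for $d=3,4$ \cite{LXY}, and Jin \cite{Jin} treated $d=5,6$ with parity-check matrices made of Vandermonde blocks. For $d\le r+2$, Guruswami, Xing and Yuan \cite{GXY} reached length $\Omega_{r,d}(q^{1+1/\lfloor(d-3)/2\rfloor})$ by a greedy choice of columns.

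Xing and Yuan \cite{XY} showed that Vandermonde blocks give distance $d$ exactly when the evaluation sets form an $(r+1)$-uniform hypergraph with no Berge cycle of length at most $\lfloor(d-1)/2\rfloor$. From this they deduced Theorem~\ref{thm:main} below. They proved part (iv) by derandomizing a deletion argument. The other parts depend on outside results, whose status is as follows.

The hypergraphs for part (i) go back to Ruzsa and Szemer\'edi \cite{RS} and to Erd\H os, Frankl and R\"odl \cite{EFR}, and use Behrend's construction \cite{Beh}.

Part (ii) needs hypergraphs of girth at least five with $q^{3/2-o(1)}$ edges and uniformity at least $8$. Uniformity $3$ was settled by Lazebnik and Verstra\"ete \cite{LV}. The general case was claimed in \cite{TV} to follow from a method of Ruzsa \cite{Ruz}. Haymaker, Tait and Timmons \cite{HTT} explained why that claim had not been proved. They established it for uniformities $4,5,6$, and obtained $\Omega(q^{10/7})$ edges in general. We know of no earlier proof of part (ii).

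For part (iii), \cite{XY} relies on a private communication about the $H$-free process. Shangguan and Tamo \cite{ST} supplied a proof. It applies the independence theorem of Duke, Lefmann and R\"odl \cite{DLR}, which builds on that of Ajtai, Koml\'os, Pintz, Spencer and Szemer\'edi \cite{AKPSS}; see \cite{VW} for a shorter approach to the latter.

\subsection{Our results and comparison}
We prove the main theorem of \cite{XY} in full. As there, a construction is \emph{explicit} if a deterministic algorithm carries it out in time polynomial in $q$. Implied constants and $o(1)$ terms may depend on $r$ and $d$, and logarithms are natural.

\begin{theorem}\label{thm:main}
Fix $d\ge7$ and $r\ge d-2$. For every sufficiently large prime power $q$ there is an optimal linear LRC over $\F_q$ with minimum distance $d$, locality $r$ and length $n$ divisible by $r+1$, where
\begin{enumerate}
\item[{\rm(i)}] $n=q^{2-o(1)}$ if $d=7,8$, by an explicit construction;
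\item[{\rm(ii)}] $n=q^{3/2-o(1)}$ if $d=9,10$, by an explicit construction;
\item[{\rm(iii)}] $n=\Omega\big(q(q\log q)^{1/\lfloor(d-3)/2\rfloor}\big)$ if $d\ge11$;
\item[{\rm(iv)}] $n=\Omega\big(q^{1+1/\lfloor(d-3)/2\rfloor}\big)$ if $d\ge11$, by an explicit construction.
\end{enumerate}
\end{theorem}

Apart from \eqref{eq:singleton} and Bertrand's postulate, the proof uses only elementary algebra and counting. Compared with \cite{XY}, the rank computation for the parity-check matrix becomes a few lines, and the method of conditional probabilities gives way to a greedy step. Compared with \cite{ST}, the independence theorem is replaced by one use of the AM--GM inequality. Parts (i) and (ii) are proved together, and the proof establishes the claim of \cite{TV}.

\subsection{Our techniques}
We label the edges of a small hypergraph by vectors over $\F_p$ and pass to the associated lift. A short cycle in the lift forces a linear equation among the labels, so the task is to choose labels that avoid these equations. This is the voltage construction of Gross \cite{Gross}, and it includes the hypergraphs used in \cite{RS,LV,HTT}.

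For part (iii) we lift a sparse random hypergraph. Each cycle equation determines any one of its labels from the others, so avoiding the equations resembles colouring a triangle-free graph. We can therefore borrow Molloy's coupon-collector computation \cite{Mol} and Bernshteyn's uniformly random partial colouring \cite{Ber}. Since it is enough to label half of the edges, an expectation suffices, with no concentration inequality or local lemma.

For parts (i) and (ii) the labels are $b$ and $(b,b^2)$ respectively, with $b$ in a Behrend-type set, as in \cite{Ruz,HTT}. The obstacle in part (ii) is that a $4$-cycle can produce a linear equation whose coefficients involve a square root modulo $p$. The square roots that matter are those of positive integers, so they can be handled by a sphere whose coordinates are real algebraic integers. Such spheres were recently used by Yekhanin \cite{Yek} to exclude relations among power sums, including the four-term relation met here, in his work on nonlinear codes. Lemma~\ref{lem:sphere} is a version of his construction and we claim no novelty for it. We include its proof and apply it to girth.

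The greedy step for part (iv) is in the manner of Erd\H os and Sachs \cite{ES}.

\subsection{Organization}
Section 2 fixes the terminology and defines lifts. Section 3 turns hypergraphs into codes. Section 4 constructs the hypergraphs for parts (iii) and (iv). Section 5 does the same for parts (i) and (ii) and concludes the proof.

\section{Preliminaries}
Throughout, $R=r+1$ and $t=\lfloor(d-1)/2\rfloor$. Thus $t\ge3$ and $t-1=\lfloor(d-3)/2\rfloor$. The letter $p$ denotes a prime that is sufficiently large in terms of $R$ and $t$.

\subsection{Locally recoverable codes}
A linear code has \emph{locality} $r$ if each coordinate is, on the code, a function of $r$ other coordinates. Let $n=mR$ with $m\ge2$, let $r\ge d-2$, and put
\begin{equation}\label{eq:k}
k=mr-(d-2).
\end{equation}
If $r\ge d-1$, the right side of \eqref{eq:singleton} equals $d$. If $r=d-2$, it equals $d+1$, and it drops to $d-1$ when $k$ is increased by one. In both cases \eqref{eq:k} is the largest dimension that \eqref{eq:singleton} allows for distance $d$, and an $[n,k,d]$ code with locality $r$ is called \emph{optimal}. For $r=d-2$ no dimension gives equality in \eqref{eq:singleton}, and this is the convention of \cite[Remark 1]{XY}.

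\subsection{Hypergraphs and lifts}
All hypergraphs are $R$-uniform, and repeated edges are allowed. The \emph{incidence graph} is the bipartite graph joining each edge to its $R$ vertices. A (Berge) \emph{$s$-cycle} is a cycle of length $2s$ in the incidence graph. The \emph{girth} is the least $s$ for which an $s$-cycle exists.

A \emph{reduced closed walk} of length $s\ge2$ is a sequence $v_0,e_1,v_1,\dots,e_s,v_s=v_0$ of vertices and edges with $v_{i-1},v_i\in e_i$, $v_{i-1}\ne v_i$ and $e_i\ne e_{i+1}$, indices taken modulo $s$. If the girth is at least $t$, a reduced closed walk of length at most $t$ is a $t$-cycle. Indeed, a shortest segment between two equal terms is a cycle, so it must be the whole walk.

Let $G$ be \emph{$R$-partite}, meaning that its vertex set is a disjoint union $V=V_1\cup\dots\cup V_R$ and each edge has one vertex in each part. Put $\lambda(v)=2^j$ for $v\in V_j$. The \emph{coefficients} of a reduced closed walk are the integers
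\[
c_i=\lambda(v_i)-\lambda(v_{i-1}),\qquad\text{which satisfy}\quad 0<|c_i|<2^R\quad\text{and}\quad\sum_i c_i=0 .
\]
Give each edge $e$ a label $a(e)$ in a finite vector space $W$ over $\F_p$. The walk is \emph{balanced} if $\sum_i c_i\,a(e_i)=0$. For a cycle, this does not depend on the starting point or the direction. The \emph{lift} of $G$ has vertex set $V\times W$ and, for each edge $e$ of $G$ and each $h\in W$, the edge
\[
\{(v,\;h+\lambda(v)a(e)):v\in e\}.
\]
It has $|W|$ times as many vertices and edges as $G$.

\begin{lemma}\label{lem:lift}
If no reduced closed walk of length at most $t$ in $G$ is balanced, then the lift has girth greater than $t$.
\end{lemma}
\begin{proof}
Consider an $s$-cycle of the lift, with vertices $(v_i,x_i)$ and edges lying over $e_1,\dots,e_s$. Distinct vertices of a lifted edge lie over distinct vertices, and distinct lifts of one edge are disjoint. So $v_0,e_1,\dots,e_s,v_s$ is a reduced closed walk. Summing $x_i-x_{i-1}=c_i\,a(e_i)$ over $i$ shows that it is balanced. Hence $s>t$.
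\end{proof}

\section{A criterion for optimality}
The following is the direction of \cite[Theorem 3.1]{XY} that we need, with the same code and a shorter proof.

\begin{theorem}\label{thm:code}
Let $r\ge d-2$. A hypergraph of girth greater than $t$ with at most $q$ vertices and $m\ge2$ edges yields, in polynomial time, an optimal LRC over $\F_q$ with length $mR$, distance $d$ and locality $r$.
\end{theorem}
\begin{proof}
Identify the vertices with distinct elements of $\F_q$. The coordinates of a word $y$ are indexed by the pairs $(e,x)$ with $x\in e$. Define the code by the checks
\[
\sum_{x\in e}y_{e,x}=0\quad\text{for each edge }e,\qquad\qquad
\sum_{e}\sum_{x\in e}y_{e,x}\,x^\ell=0\quad\text{for }1\le\ell\le d-2 .
\]
The first family gives locality $r$. The checks are independent, because a polynomial of degree at most $d-2$ that is constant on an edge, which has at least $d-1$ points, is constant. So the dimension is \eqref{eq:k}.

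Suppose that $y\ne0$ is a codeword of weight at most $d-1$, and put $w_x=\sum_{e\ni x}y_{e,x}$. Then $\sum_x w_xx^\ell=0$ for $0\le\ell\le d-2$, where the case $\ell=0$ is the sum of the local checks. At most $d-1$ of the $w_x$ are nonzero, so all vanish by the Vandermonde determinant. Now view the support of $y$ as a subgraph of the incidence graph. The values of $y$ sum to zero at every node, so no node has degree one. The support therefore contains a cycle of length at most $d-1$. This is an $s$-cycle with $s\le t$, a contradiction. Hence the distance is at least $d$.

By \eqref{eq:singleton} the distance is exactly $d$, unless $r=d-2$ and it is $d+1$. In that event the code is better than required, and we can lower its distance as follows. The coordinates of one edge together with two coordinates of another are $d+1$ in number and occur in at most $d$ checks, so they are the support of a codeword $y$. In every codeword, replace one symbol of the first edge by a fixed combination of the other $r$, with nonzero coefficients chosen so that it vanishes on $y$. This is possible since $r\ge2$ and $q\ge3$. The dimension and locality are unchanged, and the distance becomes $d$.
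\end{proof}

\section{Random and greedy constructions}
We first find a hypergraph of girth at least $t$ whose $t$-cycles are well separated. We then remove these cycles by lifting.

\begin{lemma}\label{lem:base}
Let $N=p^{3t}$ and $M=\big\lfloor\big(N^tp\log p/(4tR^t)\big)^{1/(t-1)}\big\rfloor$. There is an $R$-partite hypergraph $G$ with parts of size $N$ and at least $M/2$ edges such that
\begin{enumerate}
\item[{\rm(a)}] every edge lies in at most $p\log p$ cycles of length $t$;
\item[{\rm(b)}] the girth is at least $t$;
\item[{\rm(c)}] two distinct $t$-cycles share at most one edge;
\item[{\rm(d)}] no three distinct $t$-cycles pairwise share three distinct edges.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $M$ edges independently and uniformly from $V_1\times\dots\times V_R$. A $t$-cycle is specified by a sequence of $t$ edges and the $t$ parts in which consecutive edges meet, and each specification occurs with probability at most $N^{-t}$. So the expected number of edges violating (a) is at most $t(RM/N)^t/(p\log p)\le M/4$.

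Suppose that $u\le3t$ of the edges cover $Ru-\kappa$ vertices. Call this set of edges \emph{dense} if $(t-1)\kappa\ge t(u-1)+1$. When the $Ru$ vertices are revealed one at a time, each repeats an earlier one with probability at most $u/N$. So the expected number of dense sets of size $u$ is
\[
O\Big(M^uN^{-\frac{t(u-1)+1}{t-1}}\Big)=O\Big(M\big((p\log p)^{u-1}/N\big)^{\frac1{t-1}}\Big)=o(M).
\]
Delete the edges violating (a), and one edge from each dense set. For some outcome at least $M/2$ edges remain, and they form $G$.

Take $u\le3t$ edges of $G$ whose incidence graph is connected. That graph has $u+Ru-\kappa$ nodes and $Ru$ incidences, so its cycle space has dimension $\rho=\kappa-u+1$. As the set is not dense,
\[
u\ge(t-1)\rho+1 .
\]
A failure of (b) would give $\rho\ge1$ with $u\le t-1$. A failure of (c) would give $\rho\ge2$ with $u\le2t-2$. Given (c), three cycles as in (d) have $u=3t-3$ edges, and each has an edge outside the other two, so $\rho\ge3$. All three cases contradict the inequality.
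\end{proof}

\begin{lemma}\label{lem:label}
At least half of the edges of $G$ can be given labels in $\F_p$ so that no fully labelled $t$-cycle is balanced.
\end{lemma}
\begin{proof}
Call a partial labelling \emph{valid} if no fully labelled $t$-cycle is balanced; the empty labelling is one example. Choose a valid partial labelling uniformly at random. It suffices to show that each edge $e$ is labelled with probability at least $1/2$.

Let $C_1,\dots,C_g$ be the $t$-cycles through $e$, so $g\le p\log p$. Pick an edge $f_i\ne e$ of each $C_i$. By (c), the $f_i$ are distinct and $C_i$ contains no $f_j$ with $j\ne i$. By (d), a $t$-cycle avoiding $e$ contains at most one of the $f_i$.

Condition on the partial labelling outside $\{e,f_1,\dots,f_g\}$. The cycles avoiding $e$ then restrict the $f_i$ separately. Say that they allow $f_i$ to be unlabelled or to take one of $\ell_i$ labels. The number of valid completions with $e$ unlabelled is
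\[
Q=\prod_{i=1}^g(\ell_i+1).
\]
Let $Q_x$ be the number with $a(e)=x$. The coefficients of $C_i$ are nonzero modulo $p$. So setting $a(e)=x$ removes at most one of the $\ell_i$ labels of $f_i$, and different values of $x$ remove different labels. Thus the factor $\ell_i+1$ drops to $\ell_i$ for at most $\ell_i$ values of $x$, and is otherwise unchanged. Since $(1+1/\ell)^\ell\le\exp(1)$,
\[
\prod_{x\in\F_p}\frac{Q_x}{Q}\ \ge\prod_{i:\,\ell_i>0}\Big(\frac{\ell_i}{\ell_i+1}\Big)^{\ell_i}\ \ge\ \exp(-g)\ \ge\ p^{-p}.
\]
The AM--GM inequality now gives $\sum_xQ_x\ge Q$, as required.
\end{proof}

\begin{theorem}\label{thm:random}
There is a hypergraph of girth greater than $t$ with at most $q$ vertices and $\Omega\big(q(q\log q)^{1/(t-1)}\big)$ edges.
\end{theorem}
\begin{proof}
By Bertrand's postulate, choose $p$ with $RNp=Rp^{3t+1}\le q$ and $Np=\Omega(q)$. Discard the edges of $G$ left unlabelled by Lemma~\ref{lem:label}, and lift with $W=\F_p$. By (b), every reduced closed walk of length at most $t$ is a $t$-cycle, so Lemma~\ref{lem:lift} applies. The lift has $RNp$ vertices, and its number of edges is at least
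\[
Mp/4=\Omega\Big(\big((Np)^t\log p\big)^{1/(t-1)}\Big)=\Omega\big(q(q\log q)^{1/(t-1)}\big).\qedhere
\]
\end{proof}

Without the logarithm, a greedy algorithm is enough.

\begin{theorem}\label{thm:greedy}
A hypergraph of girth greater than $t$ with $q$ vertices and $\Omega(q^{1+1/(t-1)})$ edges can be constructed explicitly.
\end{theorem}
\begin{proof}
Put $\Delta=\lfloor R^{-1}(q/(4R))^{1/(t-1)}\rfloor$. Start with no edges, and keep all degrees at most $\Delta$. At most $2(R\Delta)^{t-1}\le q/(2R)$ vertices can be reached from a given vertex by a path of fewer than $t$ edges. While there are fewer than $q\Delta/(2R)$ edges, more than $q/2$ vertices have degree less than $\Delta$. Using breadth-first search, we can therefore pick $R$ such vertices in turn, no two joined by a path of fewer than $t$ edges. Adding them as a new edge creates no cycle of length at most $t$. Repeating this step gives at least $q\Delta/(2R)$ edges.
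\end{proof}

\section{The connection with additive combinatorics}
The next lemma is Behrend's construction over a ring of real algebraic integers; compare \cite[Section 4]{Yek}.

\begin{lemma}\label{lem:sphere}
Fix a subring $\Lambda\subset\RR$ with a finite $\Z$-basis, and a finite set $\Gamma\subset\Lambda$ containing $0$ and $\pm1$. Given a ring homomorphism $\phi:\Lambda\to\F_p$, one can construct in time polynomial in $p$ a set $B\subseteq\F_p$ of size $p^{1-o(1)}$, and distinct points $\hat b$ $(b\in B)$ on a Euclidean sphere, such that for all $\gamma_i\in\Gamma$ and $b_i\in B$,
\begin{equation}\label{eq:real}
\sum_{i=1}^4\phi(\gamma_i)\,b_i=0\quad\Longrightarrow\quad\sum_{i=1}^4\gamma_i\,\hat b_i=0 .
\end{equation}
\end{lemma}
\begin{proof}
Let the basis have $\nu$ elements, and let $\|\xi\|$ be the largest absolute value of a coordinate of $\xi\in\Lambda$. For $\xi\ne0$, the index of $\xi\Lambda$ in $\Lambda$ is the absolute determinant of multiplication by $\xi$. So there is a constant $K\ge1$ such that
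\[
|\Lambda/\xi\Lambda|\le(K\|\xi\|)^\nu\quad(\xi\ne0),\qquad
\Big\|\sum_{i=1}^4\gamma_i\xi_i\Big\|\le K\max_i\|\xi_i\|\quad(\gamma_i\in\Gamma,\ \xi_i\in\Lambda).
\]
If $\phi(\xi)=0$, then $\Lambda/\xi\Lambda$ maps onto $\F_p$, so either $\xi=0$ or $\|\xi\|\ge p^{1/\nu}/K$.

Put $u=\lceil\sqrt{\log p}\,\rceil$ and $T=\lfloor(p^{1/\nu}/K)^{1/u}\rfloor$. For $z=(z_0,\dots,z_{u-1})\in\Lambda^u$ let $\psi(z)=\phi\big(\sum_jz_jT^j\big)$. We claim that
\begin{equation}\label{eq:digits}
\psi(z)=0\ \text{ and }\ \max_j\|z_j\|<T\quad\Longrightarrow\quad z=0 .
\end{equation}
Indeed, $\|\sum_jz_jT^j\|<T^u\le p^{1/\nu}/K$, so $\sum_jz_jT^j=0$. The first nonzero $z_j$ would then have all its coordinates divisible by $T$, which is impossible.

Let $Z=\{z\in\Lambda^u:\max_j\|z_j\|<T/K\}$. Apply \eqref{eq:digits} to a combination of four points of $Z$ with coefficients in $\Gamma$. It shows that $\psi$ is injective on $Z$, and that \eqref{eq:real} holds on $\psi(Z)$ if $\hat b\in Z\subset\RR^u$ denotes the preimage of $b$.

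We have $p\ge|Z|\ge(T/K)^{\nu u}=p^{1-o(1)}$. For $z\in Z$, the element $\sum_jz_j^2$ of $\Lambda$ has coordinates $O(uT^2)$, so it takes only $O((uT^2)^\nu)=p^{o(1)}$ values. List $Z$, and let $B$ be the image under $\psi$ of the points with the most frequent value.
\end{proof}

\begin{theorem}\label{thm:sphere}
For $t\in\{3,4\}$, a hypergraph of girth greater than $t$ with at most $q$ vertices and $q^{1+1/(t-2)-o(1)}$ edges can be constructed explicitly.
\end{theorem}
\begin{proof}
By Bertrand's postulate, choose $p$ with $Rp^{t-2}\le q$ and $p^{t-2}=\Omega(q)$. Let $\mathcal D$ be the set of positive integers $D\le16^R$ that are squares modulo $p$, and put
\[
\Lambda=\Z\big[\sqrt D:D\in\mathcal D\big],\qquad
\Gamma=\big\{x+\varepsilon\sqrt D:\ x\in\Z,\ |x|\le4^{R+1},\ \varepsilon\in\{0,\pm1\},\ D\in\mathcal D\big\}.
\]
The nonzero finite ring $\Lambda/p\Lambda$ has a quotient that is a field. This field is generated by roots of the polynomials $X^2-D$, which split over $\F_p$, so it is $\F_p$. Hence a homomorphism $\phi:\Lambda\to\F_p$ exists, and it can be found by trying both roots for each $D$. Take $B$ from Lemma~\ref{lem:sphere}. For fixed $R$ only finitely many pairs $(\Lambda,\Gamma)$ occur, so $|B|=p^{1-o(1)}$ uniformly in $p$.

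Let $G$ have one vertex in each part and one copy of its only possible edge for each $b\in B$. Label that copy by $b\in\F_p$ if $t=3$, and by $(b,b^2)\in\F_p^2$ if $t=4$. The lift has $Rp^{t-2}$ vertices and $|B|p^{t-2}=q^{1+1/(t-2)-o(1)}$ edges. By Lemma~\ref{lem:lift}, it remains to rule out a balanced reduced closed walk of length $s\le t$. Such a walk gives $b_1,\dots,b_s\in B$, with cyclically consecutive terms distinct, satisfying
\begin{equation}\label{eq:moments}
\sum_{i=1}^sc_i\,b_i^{\ell}=0\qquad(0\le\ell\le t-2).
\end{equation}

\emph{Case 1: one coefficient differs in sign from all the others.} By \eqref{eq:real}, $\sum_ic_i\hat b_i=0$. Since $\sum_i c_i=0$, one of the $\hat b_i$ is a convex combination of the others with positive weights. On a sphere this forces all the $\hat b_i$ to coincide, contradicting $b_1\ne b_2$.

\emph{Case 2: two coefficients are positive and two are negative.} Then $s=t=4$ and $D=c_1c_2c_3c_4$ is positive. Because $v_1\notin\{v_0,v_2\}$ and a sum of two powers of $2$ determines its terms,
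\[
c_1+c_3=\lambda(v_1)+\lambda(v_3)-\lambda(v_0)-\lambda(v_2)\ne0 .
\]
So $\alpha=c_1(c_1+c_3)$ is nonzero, also modulo $p$. Put $y_i=b_i-b_4$. By \eqref{eq:moments},
\[
c_1y_1+c_2y_2+c_3y_3=0,\qquad c_1y_1^2+c_2y_2^2+c_3y_3^2=0 .
\]
Eliminating $y_3$ gives $\alpha y_1^2+2c_1c_2y_1y_2+c_2(c_2+c_3)y_2^2=0$. Multiply by $\alpha$ and use the identity $(c_1+c_3)(c_2+c_3)=c_1c_2-c_3c_4$ to obtain
\[
(\alpha y_1+c_1c_2y_2)^2=Dy_2^2 .
\]
As $y_1\ne0$, also $y_2\ne0$. Therefore $b_1,b_2,b_4$ are distinct and $D\in\mathcal D$. Taking square roots, we get $\alpha y_1+\phi(\beta)y_2=0$ for one of the real numbers $\beta=c_1c_2\pm\sqrt D$. The numbers $\alpha$, $\beta$ and $-\alpha-\beta$ lie in $\Gamma$, so \eqref{eq:real} gives
\[
\alpha(\hat b_1-\hat b_4)+\beta(\hat b_2-\hat b_4)=0 .
\]
Thus three distinct points of a sphere are collinear, which is impossible.

The coefficients are nonzero and sum to zero, and $s\le4$, so there is no other case.
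\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:code} to the hypergraphs constructed above. Theorem~\ref{thm:sphere} gives (i) for $t=3$ and (ii) for $t=4$. Theorem~\ref{thm:random} gives (iii), and Theorem~\ref{thm:greedy} gives (iv).
\end{proof}

\end{document}
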